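# A short proof that characters of affine highest weight modules are meromorphic, at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Kac proved that the character of a highest weight module of non-critical level over an affine Lie algebra, multiplied by the Weyl denominator, is holomorphic on the half-space $\operatorname{Re}\delta>0$. Their proof rests on the Kazhdan–Lusztig character formula of Kashiwara and Tanisaki. We give a short proof whose only input from representation theory is Verma modules and the Casimir operator. It treats all levels at once, and so also settles the critical level, which Gorelik and Kac left open.

## 1. The result

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be an affine Kac–Moody algebra over $\mathbb C$, twisted or untwisted, with simple roots $\alpha_0,\dots,\alpha_\ell$. Put
$$Q_+=\sum_i\mathbb Z_{\ge0}\,\alpha_i,\qquad E=\sum_i\mathbb R\,\alpha_i,\qquad \operatorname{ht}\Big(\sum_i m_i\alpha_i\Big)=\sum_i m_i .$$
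Let $\Delta_+$ be the multiset of positive roots, each repeated according to its multiplicity. Let $\delta$ be the minimal positive imaginary root and $(\cdot,\cdot)$ the standard invariant form. Fix $\rho\in\mathfrak h^*$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ for all $i$. Set
$$R=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha}),$$
$$Y_>=\{h\in\mathfrak h:\operatorname{Re}\alpha_i(h)>0\text{ for all }i\}\ \subset\ Y=\{h\in\mathfrak h:\operatorname{Re}\delta(h)>0\}.$$

By the Poincaré–Birkhoff–Witt theorem, the Verma module $M(\Lambda)$ has character $e^\Lambda/R$. A highest weight module $V$ with highest weight $\Lambda$ is a nonzero quotient of $M(\Lambda)$. Its *numerator* is the formal series
$$N_V=R\cdot\operatorname{ch}V=e^{\Lambda}\sum_{\beta\in Q_+}c_\beta\,e^{-\beta},\qquad c_\beta\in\mathbb Z. \tag{1}$$

**Theorem.** *Let $V$ be a highest weight $\mathfrak g$-module with arbitrary highest weight $\Lambda\in\mathfrak h^*$. Then the series $N_V$ converges absolutely and locally uniformly on $Y$, and so is holomorphic there.*

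*Hence $\operatorname{ch}V$ extends from $Y_>$ to the meromorphic function $N_V/R$ on $Y$. Its singularities are at most simple poles along the hyperplanes $\alpha(h)\in2\pi i\mathbb Z$, where $\alpha$ is a positive real root.*

### Previous work

For integrable modules the character itself converges on $Y$; see Kac–Peterson [KP] and [K, §11.10].

Gorelik and Kac [GK, Theorem 5.1 and Remark 5.1.1] proved the theorem under the hypothesis that the level is non-critical, that is, $(\Lambda+\rho,\delta)\ne0$. To my knowledge theirs is the only proof in the literature. It splits into cases according to the level, and it uses:

- the Kac–Kazhdan theorem on subquotients of Verma modules [KK];
- the Kashiwara–Tanisaki character formula [KT];
- the non-negativity of the coefficients of Kazhdan–Lusztig polynomials, and a growth estimate for the inverse polynomials;
- the structure and polynomial growth of integral Weyl groups, and a quadratic estimate along their orbits.

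Gorelik and Kac write that the theorem probably also holds at the critical level, but that it is unclear how to prove it [GK, §0.4]. At that level explicit character formulas are known for particular families of irreducible modules; see Arakawa [A] and the references there.

### What is new

The proof below uses none of the ingredients just listed. It does not use the Weyl group, has no case distinctions, and needs no hypothesis on the level.

The point is that one need not know the coefficients $c_\beta$. The trivial bound $\operatorname{ch}V\le\operatorname{ch}M(\Lambda)$ shows that they grow subexponentially in $\operatorname{ht}\beta$. The Casimir operator shows that they vanish unless $\beta$ is within $O(\sqrt{\operatorname{ht}\beta})$ of the line $\mathbb R\delta$. The trivial bound and the Casimir constraint are both classical. The new observation is that together they imply the theorem.

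## 2. Textbook facts

We use the following facts from [K].

**(A)** The form $(\cdot,\cdot)$ is positive semidefinite on $E$, with kernel $\mathbb R\delta$ [K, Proposition 4.7, §6.2].

**(B)** The positive roots lie in finitely many progressions $\gamma+\mathbb Z_{\ge0}\delta$, and their multiplicities are bounded. The positive imaginary roots are the $k\delta$ with $k\ge1$. The positive real roots have multiplicity one and are pairwise non-proportional [K, Propositions 5.1 and 6.3, Theorem 5.6, Corollaries 7.4 and 8.3].

**(C)** In (1), if $c_\beta\neq0$ then $(\beta,\beta)=2(\Lambda+\rho,\beta)$ [K, Proposition 9.8].

Fact (C) is the usual Casimir step in the proof of the Weyl–Kac formula. It holds for every highest weight module, at every level. To show that nothing is hidden in it, we include its short proof in §4.

## 3. Proof of the theorem

By (B), the series $\sum_{\alpha\in\Delta_+}|e^{-\alpha(h)}|$ is dominated by finitely many geometric series with ratio $|e^{-\delta(h)}|$. So it converges locally uniformly on $Y$, and the product $R$ is holomorphic on $Y$.

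**Step 1: convergence on $Y_>$.** The coefficients of $R$ are bounded in absolute value by those of $\prod(1+e^{-\alpha})$. Since $V$ is a quotient of $M(\Lambda)$, the coefficients of $e^{-\Lambda}\operatorname{ch}V$ are bounded by those of $\prod(1-e^{-\alpha})^{-1}$.

For $h\in Y_>$, the numbers $|e^{-\alpha(h)}|$ are less than $1$ and have finite sum. So the series $R$ and $\operatorname{ch}V$ converge absolutely at $h$, the identity (1) holds at $h$, and
$$\sum_{\beta}|c_\beta\,e^{-\beta(h)}|\ \le\ \prod_{\alpha\in\Delta_+}\frac{1+|e^{-\alpha(h)}|}{1-|e^{-\alpha(h)}|}\ <\ \infty .$$
The simple roots are linearly independent, so we may take $h$ with $\alpha_i(h)=\varepsilon$ for all $i$. This gives
$$\sum_{\beta}|c_\beta|\,e^{-\varepsilon\operatorname{ht}\beta}<\infty\qquad\text{for every }\varepsilon>0. \tag{2}$$

**Step 2: the exponents stay close to $\mathbb R\delta$.** Let $u=\delta/\operatorname{ht}\delta$ and $E_0=\{v\in E:\operatorname{ht}v=0\}$. By (A), $\|v\|=\sqrt{(v,v)}$ is a norm on $E_0$. Write each $\beta\in Q_+$ as
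$$\beta=nu+\bar\beta,\qquad n=\operatorname{ht}\beta,\quad\bar\beta\in E_0 .$$
Put $C=2\max_i|(\Lambda+\rho,\alpha_i)|$. If $c_\beta\ne0$, then (A) and (C) give
$$\|\bar\beta\|^2=(\beta,\beta)=2(\Lambda+\rho,\beta)\le Cn. \tag{3}$$

**Step 3: convergence on $Y$.** Let $Z\subset Y$ be compact. Choose $\varepsilon,b>0$ such that
$$\operatorname{Re}u(h)\ge2\varepsilon\quad\text{and}\quad|v(h)|\le b\|v\|\qquad\text{for all }h\in Z,\ v\in E_0 .$$
If $c_\beta\ne0$ and $h\in Z$, then (3) and the inequality of arithmetic and geometric means give
$$\operatorname{Re}\beta(h)\ \ge\ 2\varepsilon n-b\sqrt{Cn}\ \ge\ \varepsilon n-\frac{b^2C}{4\varepsilon}.$$
Therefore, by (2),
$$\sum_\beta\ \sup_{h\in Z}|c_\beta\,e^{-\beta(h)}|\ \le\ e^{b^2C/(4\varepsilon)}\sum_\beta|c_\beta|\,e^{-\varepsilon\operatorname{ht}\beta}\ <\ \infty .$$
By the Weierstrass test, $N_V$ converges absolutely and locally uniformly to a holomorphic function on $Y$.

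**The poles.** The product $R$ vanishes only where one of its factors does, and the orders of vanishing add. In particular $R$ has no zeros on $Y_>$. So, by Step 1, $N_V/R$ is a meromorphic continuation of $\operatorname{ch}V$ to $Y$.

The factors $1-e^{-k\delta}$ have no zeros on $Y$. The factor of a real root $\alpha$ vanishes to first order along the hyperplanes $\alpha(h)\in2\pi i\mathbb Z$. By (B), no hyperplane arises from two factors. So the poles are as stated. $\qquad\blacksquare$

## 4. Proof of fact (C)

This section is classical and is included only for completeness.

The Casimir operator $\Omega$ acts on every weight module with weights in $\Lambda-Q_+$. It commutes with $\mathfrak g$ and with module homomorphisms. On a vector of weight $\mu$ killed by $\mathfrak n_+$, it acts by the scalar $(\mu+2\rho,\mu)$ [K, §§2.5–2.6].

Put $a=(\Lambda+2\rho,\Lambda)$ and
$$S=\{\beta\in Q_+:(\beta,\beta)=2(\Lambda+\rho,\beta)\}.$$
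For $\mu=\Lambda-\beta$ with $\beta\in Q_+$, the scalar $(\mu+2\rho,\mu)$ equals $a$ exactly when $\beta\in S$.

Let $\mathcal C_m$ be the class of modules
$$X=\bigoplus_{\beta\in Q_+,\ \operatorname{ht}\beta\ge m}X_{\Lambda-\beta}$$
with finite-dimensional weight spaces on which $\Omega=a$. Then $V\in\mathcal C_0$.

Let $X\in\mathcal C_m$. If $\operatorname{ht}\beta=m$, then $\mathfrak n_+$ kills $X_{\Lambda-\beta}$, so this space is zero unless $\beta\in S$. Choosing bases of these spaces gives a homomorphism
$$\varphi:\ P=\bigoplus_{\beta\in S,\ \operatorname{ht}\beta=m}M(\Lambda-\beta)^{\oplus\dim X_{\Lambda-\beta}}\ \longrightarrow\ X .$$
Here $P\in\mathcal C_m$, and $\varphi$ is bijective in every weight $\Lambda-\beta$ with $\operatorname{ht}\beta=m$. Hence $\ker\varphi$ and $\operatorname{coker}\varphi$ lie in $\mathcal C_{m+1}$, and
$$\operatorname{ch}X=\operatorname{ch}P-\operatorname{ch}\ker\varphi+\operatorname{ch}\operatorname{coker}\varphi .$$

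By induction, for every $m$, the character $\operatorname{ch}V$ is a finite integer combination of characters $\operatorname{ch}M(\Lambda-\gamma)$ with $\gamma\in S$ and characters of modules in $\mathcal C_m$. Multiply by $e^{-\Lambda}R$. A term of the first kind becomes $e^{-\gamma}$ with $\gamma\in S$. A term of the second kind involves only $e^{-\gamma}$ with $\operatorname{ht}\gamma\ge m$. Given $\beta\notin S$, taking $m>\operatorname{ht}\beta$ shows that $c_\beta=0$. $\qquad\blacksquare$

## 5. The numerator at the critical level

At the critical level the same argument gives more.

**Corollary.** *Suppose $(\Lambda+\rho,\delta)=0$. Then there are finitely many $\beta_1,\dots,\beta_r\in Q_+$ and power series $f_1,\dots,f_r\in\mathbb Z[[q]]$, convergent for $|q|<1$, such that*
$$N_V=\sum_{j=1}^r e^{\Lambda-\beta_j}\,f_j(e^{-\delta}).$$

*Proof.* If $c_\beta\ne0$, then (3) now gives $\|\bar\beta\|^2=2(\Lambda+\rho,\bar\beta)$. The right side is linear in $\bar\beta$, so $\|\bar\beta\|$ is bounded. Since $(\operatorname{ht}\delta)\bar\beta$ lies in the root lattice, $\bar\beta$ takes only finitely many values.

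Two elements of $Q_+$ with the same $\bar\beta$ differ by an integer multiple of $\delta$. So the $\beta$ with $c_\beta\neq0$ lie in finitely many disjoint progressions $\beta_j+\mathbb Z_{\ge0}\delta$. Put $f_j(q)=\sum_{k\ge0}c_{\beta_j+k\delta}\,q^k$. These series converge for $|q|<1$ because $N_V$ converges absolutely on $Y$. $\qquad\blacksquare$
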